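\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Uniform Lipschitz Estimates for Elliptic Systems with Lower Order Terms beyond Periodicity: a Sharp Dini Criterion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the uniform Lipschitz estimate of Q.~Xu \cite{Xu}, for periodic elliptic systems with lower order terms, to coefficients which have one approximate period at each dyadic scale and in each coordinate direction, with summable errors. The estimate holds for the Dirichlet and Neumann problems on $C^{1,\mathrm{Dini}}$ domains, and the hypothesis follows from an entropy bound on the translates of the coefficients. In almost periodic homogenization we obtain the estimate under the condition $\int_1^\infty\rho(R)\,dR/R<\infty$ on the modulus of almost periodicity. For $d\geq3$ we show that this condition is optimal, which answers a question of S.~Armstrong and Z.~Shen. We also treat infinitely many periodic scales without scale separation, and Dini continuous quasiperiodic coefficients with arbitrary frequencies.
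\end{abstract}

\section{Introduction and main results}

This paper concerns gradient bounds for the operators
\[
\mathcal{L}=-\dv\big[A(x)\nabla+V(x)\big]+B(x)\nabla+c(x)+\lambda I
\]
which stay uniform when the coefficients oscillate rapidly. Here $\lambda\in\R$, and $\mathcal L$ acts on functions from a domain in $\R^d$ to $\R^m$, with $d\geq2$ and $m\geq1$. When $A$ and $V$ are H\"older continuous periodic functions of $x/\ve$, such a bound was proved by Q.~Xu \cite[Theorem 1.3]{Xu}, extending the theorem of M.~Avellaneda and F.~Lin \cite{AL}. We replace periodicity and H\"older continuity by a single, much weaker, condition.

A \emph{shift system} is a family $\bt=(t_{k,i})$, $k\geq1$, $1\leq i\leq d$, of numbers with
\[
2^{-k}\leq t_{k,i}\leq 2^{1-k}.
\]
For a bounded continuous function $a$ on $\R^d$, with values in a Euclidean space, set
\begin{equation}\label{def:shift}
\delta_k(a)=\sum_{i=1}^d\|a(\cdot+t_{k,i}e_i)-a\|_{L^\infty(\R^d)},\qquad
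[a]_\bt=\sum_{k\geq1}\delta_k(a),\qquad \|a\|_\bt=\|a\|_\infty+[a]_\bt .
\end{equation}
Let $X_\bt$ be the space of those $a$ with $\|a\|_\bt<\infty$. Dini continuity controls \emph{all} translations of length about $2^{-k}$, whereas \eqref{def:shift} involves only \emph{one} in each direction, which we are free to choose. Our assumptions are:
\begin{itemize}
\item the ellipticity condition
\begin{equation}\label{a:1}
A(x)\xi\cdot\xi\geq\mu|\xi|^2,\qquad |A(x)\xi|\leq\mu^{-1}|\xi|
\qquad\text{for } x\in\R^d,\ \xi\in\R^{m\times d},\ \text{where }\mu>0;
\end{equation}
\item the shift condition
\begin{equation}\label{a:2}
A,V\in X_\bt\quad\text{and}\quad\|A\|_\bt+\|V\|_\bt\leq\kappa\qquad\text{for some shift system }\bt;
\end{equation}
\item the integrability condition
\begin{equation}\label{a:3}
\|B\|_{L^p(\Omega)}+\|c\|_{L^p(\Omega)}\leq\kappa,\qquad\text{where } d<p<\infty .
\end{equation}
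\end{itemize}
No symmetry is assumed. Throughout, $\omega:(0,\infty)\to(0,\infty)$ is nondecreasing with $\int_0^1\omega(s)\,ds/s<\infty$, and $\Omega$ is a bounded $C^{1,\omega}$ domain with outward unit normal $\nu$ (see Section 4).

The main results are the following four theorems.

\begin{thm}[Lipschitz estimates]\label{thm:1}
Assume \eqref{a:1}--\eqref{a:3}. Let $f\in X_\bt$ and $F\in L^p(\Omega;\R^m)$, and let $u\in H^1(\Omega;\R^m)$ be a weak solution of $\mathcal L(u)=\dv(f)+F$ in $\Omega$ with one of the following boundary conditions:
\begin{itemize}
\item[\rm(i)] $u=g$ on $\partial\Omega$, where $g\in C^1(\R^d;\R^m)$ and $\|g\|_*:=\|g\|_\infty+\|\nabla g\|_\bt<\infty$;
\item[\rm(ii)] $(A\nabla u+Vu+f)\nu=g$ on $\partial\Omega$, where $\|g\|_*:=\|g\|_{C^{0,\omega}(\partial\Omega)}<\infty$.
\end{itemize}
Then
\begin{equation}\label{pri:1}
\|\nabla u\|_{L^\infty(\Omega)}\leq C\big\{\|f\|_\bt+\|F\|_{L^p(\Omega)}+\|g\|_*+\|u\|_{L^2(\Omega)}\big\},
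\end{equation}
where $C$ depends only on $\mu,\kappa,\lambda,p,d,m,\omega$ and $\Omega$, and not on $\bt$. If $\lambda\geq\lambda_0(\mu,\kappa,p,d,m,\Omega)$, both problems are uniquely solvable and the term $\|u\|_{L^2(\Omega)}$ can be omitted.
\end{thm}

Write $\omega_a(s)=\sup\{|a(x)-a(y)|:\max_i|x_i-y_i|\leq s\}$. For every shift system,
\begin{equation}\label{f:alg}
[a]_\bt\leq d\sum_{k\geq0}\omega_a(2^{-k}),\qquad \|ab\|_\bt\leq\|a\|_\bt\|b\|_\bt .
\end{equation}
Thus $X_\bt$ is an algebra containing all bounded Dini continuous functions. Suppose that $a$ is a $\Z^d$-periodic $C^{0,\tau}$ function of $x/\ve$. If $2^{-k}\geq\ve$ we may take $t_{k,i}\in\ve\Z$, so that $\delta_k(a)=0$. Otherwise $\delta_k(a)\leq C(2^{-k}/\ve)^\tau$. Hence $[a]_\bt$ is bounded independently of $\ve$, and Theorem \ref{thm:1} contains \cite[Theorem 1.3]{Xu}. For the periodic Neumann problem see \cite{KLS,AS,XuN}. S.~Lee \cite{Lee} treated periodic leading coefficients of Dini mean oscillation; that condition is of a different kind, and we do not recover it.

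A good shift system can be found without any arithmetic information. Let $\mathcal N(a,s)$ be the least number of closed balls of radius $s$ in $L^\infty(\R^d)$ which cover $\{a(\cdot+h):h\in[0,1]^d\}$, and put
\[
\mathcal E(a)=\int_0^\infty\log_2\mathcal N(a,s)\,ds .
\]
This is the entropy integral of R.~Dudley \cite{Du}, with exponent $1$ in place of $1/2$.

\begin{thm}[Entropy criterion]\label{thm:2}
For each bounded continuous $a$ there is a shift system $\bt$ such that $[a]_\bt\leq4d\,\mathcal E(a)$.
\end{thm}

One applies this to $a=(A,V)$. Dini continuous data $f$ and $\nabla g$ are then admissible by \eqref{f:alg}, and oscillating data can be included among the components of $a$.

To state the applications, recall from \cite{S15,AS} the modulus of almost periodicity
\[
\rho_a(R)=\sup_{y\in\R^d}\,\inf_{|z|\leq R}\|a(\cdot+y)-a(\cdot+z)\|_{L^\infty(\R^d)} .
\]

\begin{thm}[Uniform estimates in homogenization]\label{thm:3}
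Let all the functions $a_n$ below be bounded and continuous.
\begin{itemize}
\item[\rm(i)] If $a(x)=a_0(x/\ve)$ with $\ve>0$, then
\[
\mathcal E(a)\leq C_d\Big\{\|a_0\|_\infty+\int_0^1\omega_{a_0}(s)\frac{ds}{s}+\int_1^\infty\rho_{a_0}(R)\frac{dR}{R}\Big\}.
\]
\item[\rm(ii)] If $a(x)=a_0(x,Mx)$, where $M$ is any real $N\times d$ matrix and $a_0$ is $\Z^N$-periodic in its second variable, then
\[
\mathcal E(a)\leq C(d+N)\Big\{\|a_0\|_\infty+\int_0^1\omega_{a_0}(s)\frac{ds}{s}\Big\}.
\]
\item[\rm(iii)] Let $a(x)=\sum_{n\geq0}a_n(x,x/\ve_1,\dots,x/\ve_n)$, where $\ve_1,\ve_2,\dots$ are any positive numbers and $a_n(y_0,\dots,y_n)$ is $\Z^d$-periodic in each of $y_1,\dots,y_n$. Let $\tau\in(0,1]$. Suppose that $\|a_n\|_\infty$, and the $C^{0,\tau}$ seminorm of $a_n$ in each variable $y_l$, are at most $\gamma_n$, where $\sum\gamma_n<\infty$. Then
\[
\mathcal E(a)\leq C_{d,\tau}\sum_{n\geq0}(n+1)\log(n+2)\,\gamma_n .
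\]
\end{itemize}
Consequently, if \eqref{a:1} and \eqref{a:3} hold and $a=(A,V)$ has one of these forms with a finite right-hand side, then \eqref{pri:1} holds, for the shift system of Theorem \ref{thm:2}, with $C$ independent of $\ve$, of $M$, or of $(\ve_n)$, respectively.
\end{thm}

The closest earlier results are all for the operator $-\dv(A\nabla)$.

In the setting of (i), S.~Armstrong and Z.~Shen \cite{AS} assumed that $A$ is H\"older continuous and $\rho_A(R)\leq C(\log R)^{-\alpha}$, with $\alpha>5/2$ for the Dirichlet problem and $\alpha>3$ for the Neumann problem; see also \cite{Zh}. Part (i) allows every $\alpha>1$ for both problems.

In the setting of (ii), W.~Niu and J.~Zhuge \cite{NZ} proved $W^{1,p}$ estimates uniform in $M$. The corresponding Lipschitz estimate, which they had conjectured, was recently proved for H\"older continuous coefficients by W.~Niu, Y.~Wang, Y.~Xu and J.~Zhuge \cite{NWXZ}. Their theorem is stated for scalar equations in a ball, and they note that it extends to systems and to the boundary. Part (ii) lowers the regularity to Dini continuity and admits oscillating $V$ and $f$.

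In the setting of (iii), Z.~Shen, Y.~Xu and J.~Zhuge \cite{SXZ} proved interior and Dirichlet Lipschitz estimates for $\tau=1$ and $\sum n^{1+\varrho}\gamma_n<\infty$, $\varrho>0$. They assume that $\ve_1$ is small and that the scales are separated, in the sense that $(\ve_{k+1}/\ve_k)^{N}\leq\ve_{i+1}/\ve_i$ for $k>i$ and some fixed $N$. Part (iii) needs less decay and no condition on the scales.

Armstrong and Shen \cite[Section 1]{AS} asked whether their decay condition can be substantially weakened, and whether the Lipschitz estimate holds for general uniformly almost periodic coefficients. Theorem \ref{thm:3}(i) answers the first question. For $d\geq3$, the next theorem answers the second in the negative and shows that (i) gives the exact threshold.

\begin{thm}[Sharpness]\label{thm:4}
Let $d\geq3$ and $m=1$. Let $\rho_0:[1,\infty)\to(0,\infty)$ be nonincreasing, with $\rho_0(R)\to0$ and $\int_1^\infty\rho_0(R)\,dR/R=\infty$. There is a symmetric, uniformly almost periodic matrix $A$, with bounded derivatives of all orders, $\frac12I\leq A\leq\frac32I$ and $\rho_A\leq\rho_0$, which has the following property. If $0\in\Omega$, $d<p<\infty$, and $u_{\ve,F}\in H^1_0(\Omega)$ solves $-\dv[A(x/\ve)\nabla u_{\ve,F}]=F$, then
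\[
\sup_{\|F\|_{L^p(\Omega)}\leq1}|\nabla u_{\ve,F}(0)|\longrightarrow\infty\qquad\text{as }\ve\to0 .
\]
\end{thm}

We now describe the proof of Theorem \ref{thm:1} and its sources. We do not use the transformations or the Dirichlet correctors of \cite{Xu}: since $X_\bt$ is an algebra, $Vu$ is an admissible source term. For the principal part we follow the iteration scheme of \cite{ASm,AS,S17}. We use correctors with a zeroth order term, which inherit the approximate periods of $A$, as in \cite{S15}. Several further ingredients also appear in \cite{NWXZ}: an effective matrix that changes with the scale, its definition through the low frequencies of the flux, a Littlewood--Paley decomposition of the correctors, and errors which are summable but not monotone. That paper lifts the problem to a torus, and uses the estimates of \cite{NZ} and a count of frequencies.

Here no torus is available, and we work in $\R^d$ with only the energy and Meyers estimates. The main point is that one translation of length about $2^{-k}$ in each direction controls the whole $k$-th Littlewood--Paley piece of the correctors and their fluxes. As a result the homogenization error at scale $2^{-j}$ is at most $C\sum_k2^{-\sigma k}\delta_{j+k}$, up to the boundary. This bound is \emph{linear} in the $\delta_k$, which is why the exact Dini threshold is reached.

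\section{Preliminaries}

We regard $\nabla u$ as an $m\times d$ matrix, and $\dv$ acts on rows. The adjoint of $A(x)$ on $\R^{m\times d}$ is $A^*(x)$, and $B_r=B(0,r)$. In this section constants depend only on $d$, $m$ and the ellipticity constant.

Let $S$ be the space of functions on $\R^d$ with
\[
\|G\|_S=\sup_{x\in\R^d}\|G\|_{L^2(B(x,1))}<\infty,\qquad\text{and set}\qquad
\delta^S_k(G)=\sum_{i=1}^d\|G(\cdot+t_{k,i}e_i)-G\|_S .
\]
The norm is translation invariant, so $\|K*G\|_S\leq\|K\|_{L^1}\|G\|_S$. For a Schwartz function $K$ we also have $\|K*G\|_\infty\leq C_K\|G\|_S$.

\begin{lemma}\label{lem:energy}
Assume \eqref{a:1}. For $G\in S$, the system $z-\dv(A^*\nabla z)=\dv G$ in $\R^d$ has a unique solution with $z,\nabla z\in S$, and $\|z\|_S+\|\nabla z\|_S\leq C\|G\|_S$.
\end{lemma}

\begin{proof}
Any such solution may be tested with $ze^{-\alpha|x-x_0|}$. For small $\alpha=\alpha(\mu)>0$ this gives
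\[
\int(|z|^2+|\nabla z|^2)e^{-\alpha|x-x_0|}dx\leq C\int|G|^2e^{-\alpha|x-x_0|}dx\leq C\|G\|_S^2 ,
\]
and hence the estimate and uniqueness. For existence, solve in $H^1(\R^d)$ with $G\mathbf 1_{B_n}$ in place of $G$. By the same weighted inequality the solutions converge locally in $H^1$ as $n\to\infty$.
\end{proof}

Fix a Schwartz function $\zeta$ with $\widehat\zeta=1$ on $B_2$, and let $C_0=\|\nabla\zeta\|_{L^1}$. If $G\in S$ has Fourier support in $\overline B_R$, then $G=R^d\zeta(R\,\cdot)*G$, which yields Bernstein's inequality
\begin{equation}\label{f:bern}
\|\partial_iG\|_S\leq C_0R\,\|G\|_S .
\end{equation}
Put $R_0=1/(2C_0)$ and fix a real radial $\vartheta\in C_c^\infty(B_{R_0})$ with $\vartheta=1$ on $B_{R_0/2}$. Let $P_k$ be the Fourier multiplier with symbol $\vartheta(2^{-k}\cdot)$, and let $Q_k=P_k-P_{k-1}$. For $G\in S$ we have $G=P_1G+\sum_{k\geq2}Q_kG$ in $L^2_{\rm loc}$.

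The next lemma is a form of the classical Nikol'skii--Stechkin inequality, which bounds the derivative of a band-limited function by a single finite difference.

\begin{lemma}\label{lem:LP}
Let $G\in S$. Then $\|P_1G\|_\infty\leq C\|G\|_S$ and $\|\nabla P_1G\|_\infty\leq C\delta_1^S(G)$. For $k\geq2$,
\begin{equation}\label{f:LP1}
\|Q_kG\|_S\leq C2^{-k}\|\nabla Q_kG\|_S\leq C\delta^S_k(G),
\end{equation}
and there are smooth functions $G_{k,i}$ such that
\begin{equation}\label{f:LP2}
Q_kG=\sum_{i=1}^d\partial_iG_{k,i},\qquad\|G_{k,i}\|_S\leq C2^{-k}\delta_k^S(G).
\end{equation}
\end{lemma}

\begin{proof}
Let $h=P_1G$ if $k=1$ and $h=Q_kG$ if $k\geq2$, and let $t=t_{k,i}$. By Taylor's formula, \eqref{f:bern} with $R=2^kR_0$, and $t\leq2^{1-k}$,
\[
\|h(\cdot+te_i)-h-t\partial_ih\|_S\leq\frac{t^2}{2}\|\partial_i^2h\|_S\leq\frac{t^2}{2}2^{k-1}\|\partial_ih\|_S\leq\frac t2\|\partial_ih\|_S .
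\]
The operators $P_1$ and $Q_k$ commute with translations and are uniformly bounded on $S$. Therefore
\[
\|\partial_ih\|_S\leq\frac2t\|h(\cdot+te_i)-h\|_S\leq C2^k\delta_k^S(G).
\]
For $k=1$, the function $\nabla h$ is reproduced by convolution with a fixed Schwartz function, so the bound also holds in $L^\infty$.

For $k\geq2$, the Fourier support of $h$ lies in $\{2^{k-2}R_0\leq|\eta|\leq2^kR_0\}$. Choose real Schwartz functions $K_l$ whose Fourier transforms equal $\eta_l/(\sqrt{-1}\,|\eta|^2)$ near $\{R_0/4\leq|\eta|\leq R_0\}$, and set $K_{k,l}=2^{k(d-1)}K_l(2^k\cdot)$. Then $\|K_{k,l}\|_{L^1}\leq C2^{-k}$ and
\[
h=\sum_lK_{k,l}*\partial_lh=\sum_l\partial_l(K_{k,l}*h).
\]
The first identity gives \eqref{f:LP1}, and the second gives \eqref{f:LP2}.
\end{proof}

We treat three model cases together. In the interior case (I), let $H=\R^d$. In the Dirichlet and Neumann cases (D) and (N), let $H=\{y:y\cdot\nu<0\}$ for a unit vector $\nu$. Put $H_r=H\cap B_r$. We say that $u\in H^1(H_r;\R^m)$ \emph{solves $(A,f,F)$ in $H_r$} if
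\[
\int_{H_r}(A\nabla u+f)\cdot\nabla v=\int_{H_r}F\cdot v
\]
for all $v\in C_c^\infty(H_r)$ in cases (I) and (D), and for all $v\in C_c^\infty(B_r)$ in case (N). In case (D) we also require $u=0$ on $\partial H\cap B_r$.

Let $\mathcal P$ be the space of all affine maps $\R^d\to\R^m$ in cases (I) and (N), and of those which vanish on $\partial H$ in case (D). Define
\[
E(u,r)=\min_{\ell\in\mathcal P}\frac1r\fint_{H_r}|u-\ell| .
\]
Finally, fix a smooth domain $W$ with $H_{1/3}\subset W\subset H_{1/2}$. For different $\nu$ we use rotations of the same domain.

\begin{lemma}[Caccioppoli--Meyers inequality]\label{lem:meyers}
Let $A$ be measurable and satisfy \eqref{a:1}. There is $p_0=p_0(d,m,\mu)>2$ such that every solution of $(A,f,F)$ in $H_1$ satisfies
\[
\|u\|_{W^{1,p_0}(H_{1/2})}\leq C\big\{\|u\|_{L^1(H_1)}+\|f\|_{L^\infty(H_1)}+\|F\|_{L^2(H_1)}\big\}.
\]
\end{lemma}

\begin{proof}
In case (I), with $\|u\|_{L^2}$ on the right, this is the classical consequence of Caccioppoli's inequality and Gehring's lemma \cite[Chapter 6]{GM}. The usual interpolation and absorption on concentric balls replaces $L^2$ by $L^1$. Cases (D) and (N) reduce to (I) by odd and even reflection of $u$; the reflected coefficients still satisfy \eqref{a:1}.
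\end{proof}

\begin{lemma}\label{lem:const}
Let $\bar A$ be constant and satisfy \eqref{a:1}, and let $\bar f$ be constant. Let $u$ solve $(\bar A,\bar f+\mathcal R,F)$ in $H_1$, where $\mathcal R,F\in L^2(H_1)$ and
\[
\Big|\int_W\mathcal R\cdot w\Big|\leq\eta\,\|w\|_{C^{0,1/2}(W)}\qquad\text{for all }w\in C^{0,1/2}(W;\R^{m\times d}).
\]
Then, for $0<\theta\leq1/8$,
\[
E(u,\theta)\leq C\theta E(u,1)+C\theta^{-d-1}\big\{\eta+\|F\|_{L^2(H_1)}\big\}.
\]
\end{lemma}

\begin{proof}
Put $W'=W\setminus H_{1/4}$. Let $\mathcal X=H^1_0(W)$ in cases (I) and (D), and $\mathcal X=\{v\in H^1(W):\int_{W'}v=0\}$ in case (N). By the Lax--Milgram theorem there is $z\in\mathcal X$ with
\[
\int_W\bar A\nabla z\cdot\nabla v=\int_W(F\cdot v-\mathcal R\cdot\nabla v)\qquad\text{for all }v\in\mathcal X .
\]
Given $G$ with $\|G\|_{L^\infty(W)}\leq1$, let $v\in\mathcal X$ satisfy $\int_W\bar A\nabla\varphi\cdot\nabla v=\int_WG\cdot\varphi$ for all $\varphi\in\mathcal X$. In cases (I) and (D) this is a Dirichlet problem for $\bar A^*$. In case (N) it is a homogeneous Neumann problem with the bounded right-hand side $G-|W'|^{-1}\mathbf 1_{W'}\int_WG$. The $W^{2,s}$ estimates for constant coefficients on smooth domains \cite{ADN}, with $s=2d$, give $\|v\|_{C^{1,1/2}(W)}\leq C$. Taking $\varphi=z$ and the supremum over $G$, we obtain
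\begin{equation}\label{f:z}
\|z\|_{L^1(W)}\leq C\big\{\eta+\|F\|_{L^2(H_1)}\big\}.
\end{equation}

Next we claim that if $f_0$ is constant and $h$ solves $(\bar A,f_0,0)$ in $H_{1/4}$, then
\begin{equation}\label{f:C2}
\|\nabla^2h\|_{L^\infty(H_{1/8})}\leq C\|h\|_{L^1(H_{1/4})},
\end{equation}
with $C$ independent of $f_0$. This is classical for $f_0=0$, and in cases (I) and (D) the constant $f_0$ drops out of the equation.

In case (N), the $m\times m$ matrix $e\mapsto[\bar A(e\otimes\nu)]\nu$ is positive definite, and so is the one formed from $\bar A^*$. For a unit vector $e\in\R^m$ we can therefore, by prescribing the normal derivative, find $v\in C_c^\infty(B_{1/4})$ with $\|v\|_{C^2}\leq C$, $\int_{\partial H}v=e$ and $(\bar A^*\nabla v)\nu=0$ on $\partial H$. Then
\[
(f_0\nu)\cdot e=-\int_{H_{1/4}}\bar A\nabla h\cdot\nabla v=\int_{H_{1/4}}h\cdot\dv(\bar A^*\nabla v),
\]
so $|f_0\nu|\leq C\|h\|_{L^1(H_{1/4})}$. Choose a linear map $\ell_0$ with $(\bar A\nabla\ell_0)\nu=-f_0\nu$ and $|\nabla\ell_0|\leq C|f_0\nu|$. Then $h-\ell_0$ solves $(\bar A,0,0)$, and \eqref{f:C2} follows.

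For $\ell\in\mathcal P$, the function $h=u-z-\ell$ solves $(\bar A,\bar f+\bar A\nabla\ell,0)$ in $H_{1/4}$. Its first order Taylor polynomial at $0$ belongs to $\mathcal P$. Hence, by \eqref{f:C2},
\[
E(u,\theta)\leq C\theta\|u-z-\ell\|_{L^1(H_{1/4})}+C\theta^{-d-1}\|z\|_{L^1(W)} .
\]
We minimize over $\ell$ and use \eqref{f:z}.
\end{proof}

\section{Approximate correctors \& flux estimates}

In this section $A$ satisfies \eqref{a:1}, $\|f\|_\infty\leq1$, and $\delta_k=\delta_k(A)+\delta_k(f)$. For $\xi\in\R^{m\times d}$, let $\chi=\chi_\xi$ be the solution, given by Lemma \ref{lem:energy}, of
\begin{equation}\label{pde:chi}
\chi=\dv q\quad\text{in }\R^d,\qquad\text{where}\quad q=A^*(\xi+\nabla\chi).
\end{equation}
Set $b=f\cdot(\xi+\nabla\chi)$. Since $q$ and $b$ are linear in $\xi$, the formulas
\begin{equation}\label{def:hom}
\widehat A^{\,*}\xi=(P_1q)(0),\qquad\widehat f\cdot\xi=(P_1b)(0)
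\end{equation}
define constant tensors $\widehat A$ and $\widehat f$.

\begin{lemma}\label{lem:corr}
Let $|\xi|=1$. Then $\chi$, $\nabla\chi$, $q$ and $b$ have $S$-norm at most $C$, and
\begin{gather}
\delta_k^S(\chi)+\delta_k^S(\nabla\chi)+\delta_k^S(q)+\delta_k^S(b)\leq C\delta_k\qquad(k\geq1),\label{f:c1}\\
\|Q_k\chi\|_S\leq C2^{-k}\delta_k\qquad(k\geq2),\label{f:c2}\\
|\widehat A|\leq C,\qquad\widehat A\xi\cdot\xi\geq\mu-C\sum_{k\geq1}2^{-k}\delta_k ,\label{f:c3}
\end{gather}
where $C$ depends only on $\mu,d,m$.
\end{lemma}

\begin{proof}
The bounds in $S$ come from Lemma \ref{lem:energy}. For $h\in\R^d$, the difference $z=\chi(\cdot+h)-\chi$ solves
\[
z-\dv(A^*\nabla z)=\dv\big[\big(A^*(\cdot+h)-A^*\big)\big(\xi+\nabla\chi(\cdot+h)\big)\big].
\]
Thus $\|z\|_S+\|\nabla z\|_S\leq C\|A(\cdot+h)-A\|_\infty$. This gives \eqref{f:c1} for $\chi$ and $\nabla\chi$, and then for the products $q$ and $b$. Applying \eqref{f:LP1} to $\chi$ and then to $\nabla\chi$, we get $\|Q_k\chi\|_S\leq C2^{-k}\|Q_k\nabla\chi\|_S\leq C2^{-k}\delta_k$. The bound on $|\widehat A|$ follows from Lemma \ref{lem:LP}.

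Let $\Theta_0=\sum_k2^{-k}\delta_k$. Since $P_1\chi=\dv P_1q$, Lemma \ref{lem:LP} and \eqref{f:c2} give $\|\chi\|_S\leq C\Theta_0$. Fix $0\leq\varphi\in C_c^\infty(B_1)$ with $\int\varphi=1$. By Lemma \ref{lem:LP} and integration by parts,
\[
\Big|\int\varphi q-(P_1q)(0)\Big|+\Big|\int\varphi\nabla\chi\Big|\leq C\Theta_0 .
\]
Testing \eqref{pde:chi} with $\varphi\chi$ gives
\[
\Big|\int\varphi\,q\cdot\nabla\chi\Big|=\Big|\int\varphi|\chi|^2+\int q\cdot(\chi\otimes\nabla\varphi)\Big|\leq C\Theta_0 .
\]
Therefore, by \eqref{a:1} and Jensen's inequality,
\[
\widehat A\xi\cdot\xi\geq\int\varphi\,q\cdot(\xi+\nabla\chi)-C\Theta_0
\geq\mu\Big|\xi+\int\varphi\nabla\chi\Big|^2-C\Theta_0\geq\mu-C\Theta_0 .\qedhere
\]
\end{proof}

The next result is a quantitative version of Tartar's method of oscillating test functions. It estimates what is called the homogenization commutator in \cite{DGO}. No boundary condition is imposed on $u$ or on $w$, so it serves in all three model cases.

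\begin{thm}[Flux estimate]\label{thm:flux}
Let $2<p_0<\infty$, define $s_0$ by $1/s_0+1/p_0=1/2$, and set
\[
\sigma=\frac1{3s_0},\qquad\Theta=\sum_{k\geq1}2^{-\sigma k}\delta_k .
\]
Let $U\subset B_1$ be open, with $|\{x\in U:\dist(x,\partial U)\leq s\}|\leq Ls$ for all $s>0$. There are constant tensors $\bar A$ and $\bar f$, with $\bar A$ satisfying \eqref{a:1} for some constant $\mu_1(\mu,d,m)>0$ in place of $\mu$, such that the following holds. If $u\in W^{1,p_0}(U)$ and $-\dv(A\nabla u+f)=F\in L^2(U)$, then
\begin{equation}\label{pri:flux}
\Big|\int_U\big(A\nabla u+f-\bar A\nabla u-\bar f\,\big)\cdot w\Big|
\leq C\Theta\big\{1+\|u\|_{W^{1,p_0}(U)}+\|F\|_{L^2(U)}\big\}\|w\|_{C^{0,1/2}(U)}
\end{equation}
for all $w\in C^{0,1/2}(U;\R^{m\times d})$, where $C$ depends only on $\mu,d,m,p_0,L$.
\end{thm}

\begin{proof}
By \eqref{f:c3} there is $c_1=c_1(\mu,d,m)>0$ such that $\widehat A\xi\cdot\xi\geq\frac\mu2|\xi|^2$ whenever $\Theta\leq c_1$. If $\Theta>c_1$, then \eqref{pri:flux} is trivial with $\bar A=I$ and $\bar f=0$. Otherwise take $\bar A=\widehat A$ and $\bar f=\widehat f$.

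Let $J=A\nabla u+f$, and let $\Lambda$ denote the expression in braces in \eqref{pri:flux}. It suffices to consider test functions $w\xi$, where $|\xi|=1$ and $w$ is scalar with $\|w\|_{C^{0,1/2}(U)}\leq1$. Since $J\cdot(\xi+\nabla\chi)=\nabla u\cdot q+b$, the definition \eqref{def:hom} gives
\[
(J-\bar A\nabla u-\bar f\,)\cdot\xi=\sum_{k\geq1}T_k\qquad\text{in }L^1(U),
\]
where
\begin{align*}
T_1&=\nabla u\cdot\big[P_1q-(P_1q)(0)\big]+\big[P_1b-(P_1b)(0)\big]-J\cdot\nabla P_1\chi,\\
T_k&=\nabla u\cdot Q_kq+Q_kb-J\cdot\nabla Q_k\chi\qquad(k\geq2).
\end{align*}
By Lemma \ref{lem:LP}, \eqref{f:c1} and H\"older's inequality,
\begin{equation}\label{f:T}
\|T_k\|_{L^{s_0'}(U)}\leq C\delta_k\Lambda\qquad(k\geq1).
\end{equation}
This is enough for $k=1$.

For $k\geq2$, let $s=2^{-k/3}$, and let $w_k\in C_c^\infty(U)$ be the mollification at scale $s$ of the function which equals $w$ on $\{x\in U:\dist(x,\partial U)>2s\}$ and vanishes elsewhere. Then $|w_k|\leq1$, and $|w-w_k|\leq s^{1/2}$ at points of $U$ whose distance from $\partial U$ exceeds $3s$. Since $s_0>2$,
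\begin{equation}\label{f:w}
\|w-w_k\|_{L^{s_0}(U)}\leq Cs^{1/s_0}=C2^{-\sigma k},\qquad\|w_k\|_{C^2}\leq C2^{2k/3}.
\end{equation}
Now we integrate by parts in each term of $\int w_kT_k$. Using $\dv Q_kq=Q_k\chi$, the representation \eqref{f:LP2} for $q$ and $b$, and $-\dv J=F$, we find
\begin{align*}
\int w_k\nabla u\cdot Q_kq&=-\int w_k\,u\cdot Q_k\chi+\sum_i\int\partial_i(u\otimes\nabla w_k)\cdot q_{k,i},\\
\int w_kQ_kb&=-\sum_i\int\partial_iw_k\,b_{k,i},\\
\int w_kJ\cdot\nabla Q_k\chi&=\int w_kF\cdot Q_k\chi-\int J\cdot(Q_k\chi\otimes\nabla w_k).
\end{align*}
The functions $Q_k\chi$, $q_{k,i}$ and $b_{k,i}$ all have $S$-norm at most $C2^{-k}\delta_k$. Hence
\[
\Big|\int_Uw_kT_k\Big|\leq C2^{-k}\delta_k\|w_k\|_{C^2}\Lambda\leq C2^{-k/3}\delta_k\Lambda .
\]
By \eqref{f:T} and \eqref{f:w}, we also have $|\int_U(w-w_k)T_k|\leq C2^{-\sigma k}\delta_k\Lambda$. Summing over $k$ proves \eqref{pri:flux}.
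\end{proof}

\section{Lipschitz estimates}

We first consider the principal part. Let $A\in X_\bt$ satisfy \eqref{a:1}, and let $u\in H^1(\Omega;\R^m)$ be a weak solution of
\begin{equation}\label{pde:main}
-\dv(A\nabla u+f)=F\ \text{ in }\Omega,\qquad\text{with}\quad u=0\quad\text{or}\quad(A\nabla u+f)\nu=g\ \text{ on }\partial\Omega .
\end{equation}
Set $K=\|f\|_\bt+\|F\|_{L^p(\Omega)}+\|g\|_{C^{0,\omega}(\partial\Omega)}$, with $g=0$ for the Dirichlet problem. Here
\[
\|g\|_{C^{0,\omega}(\partial\Omega)}=\sup|g|+\sup_{x\neq y}\frac{|g(x)-g(y)|}{\omega(|x-y|)} .
\]

We use the $C^{1,\omega}$ property in the following form. There is $r_0\in\{1,\frac12,\frac14,\dots\}$ such that for each $x_0\in\partial\Omega$, with $\nu=\nu(x_0)$, there is $\psi\in C^1(\nu^\perp)$ satisfying $\psi(0)=0$ and $|\nabla\psi(y')|\leq\min\{\omega(|y'|),\frac12\}$, for which the map
\[
\Phi(y)=x_0+y+\psi(y')\nu,\qquad y'=y-(y\cdot\nu)\nu,
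\]
has the property that, for $|y|<r_0$, $\Phi(y)\in\Omega$ if and only if $y\in H$. Every bounded $C^{1,\mathrm{Dini}}$ domain is of this kind for a suitable $\omega$. The map $\Phi$ preserves volume, and $\Phi$ and $\Phi^{-1}$ have Lipschitz constants at most $3/2$. In particular,
\begin{equation}\label{f:incl}
\Omega\cap B(x_0,r/2)\subset\Phi(H_r)\subset\Omega\qquad(0<r\leq r_0).
\end{equation}
At such a point we are in case (D) or (N). For $x_0\in\Omega$ we put $\Phi(y)=x_0+y$ and are in case (I). We call $R=2^{-j}\leq r_0$ \emph{admissible} at $x_0$ if $x_0\in\partial\Omega$, or if $B(x_0,R)\subset\Omega$.

\begin{lemma}\label{lem:iter}
Let $u$ solve \eqref{pde:main}, and let $R$ be admissible at $x_0\in\overline\Omega$. Then for $0<r\leq R$,
\begin{equation}\label{pri:iter}
\Big(\fint_{\Phi(H_r)}|\nabla u|^2\Big)^{1/2}\leq Ce^{C[A]_\bt}\Big\{\Big(\fint_{\Phi(H_R)}|\nabla u|^2\Big)^{1/2}+K\Big\},
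\end{equation}
where $C$ depends only on $\mu,p,d,m$ and $\omega$.
\end{lemma}

\begin{proof}
By homogeneity it suffices to assume $K\leq1$ and prove \eqref{pri:iter} with $1$ in place of $K$.

\emph{Step 1: flattening.} Let $\tilde u=u\circ\Phi$, $\tilde F=F\circ\Phi$ and $J=A\nabla u+f$. Put $\tilde g(y)=g(\Phi(y'))(1+|\nabla\psi(y')|^2)^{1/2}$ in case (N), and $\tilde g=0$ otherwise. Define
\[
\tilde J=(J\circ\Phi)(\nabla\Phi)^{-T}-\tilde g\otimes\nu .
\]
Then $\tilde J=\tilde A\nabla\tilde u+\tilde f$, where $\tilde A$ satisfies \eqref{a:1} with $\mu/4$ and $|\tilde f|\leq C$. In case (N), $\tilde g$ is constant in the direction $\nu$, so $\int_H(\tilde g\otimes\nu)\cdot\nabla v=\int_{\partial H}\tilde g\cdot v$ for test functions $v$. Thus in every case $\tilde u$ solves $(\tilde A,\tilde f,\tilde F)$ in $H_R$.

Let $p_0$ be given by Lemma \ref{lem:meyers} for $\mu/4$, and $\sigma$ by Theorem \ref{thm:flux}. Write $E(r)=E(\tilde u,r)$, let $\ell_r\in\mathcal P$ be a minimizer, and set $Z(r)=1+|\nabla\ell_r|+E(r)$. The constant $\ell_r(0)$ vanishes in case (D), so we may always apply Lemma \ref{lem:meyers}, rescaled, to $\tilde u-\ell_r(0)$. This gives
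\begin{equation}\label{f:mey}
\Big(\fint_{H_{r/2}}|\nabla\tilde u|^{p_0}+r^{-p_0}|\tilde u-\ell_r(0)|^{p_0}\Big)^{1/p_0}\leq CZ(r)\qquad(0<r\leq R).
\end{equation}

\emph{Step 2: one scale.} We claim that there is a dyadic $\theta=\theta(\mu,d,m)\leq1/8$ such that, for $r=2^{-j}\leq R$,
\begin{equation}\label{f:step}
E(\theta r)\leq\tfrac12E(r)+C\beta_jZ(r),
\end{equation}
where
\[
\beta_j=\sum_{k\geq1}2^{-\sigma k}\big[\delta_{j+k}(A)+\delta_{j+k}(f)\big]+\omega(2r)+r^{1-d/p}.
\]
To prove this, replace $u$, $A$, $f$, $g$, $F$ and $\Phi$ by
\[
\frac{u(x_0+r\,\cdot)-\ell_r(0)}{r},\quad A(x_0+r\,\cdot),\quad f(x_0+r\,\cdot),\quad g(x_0+r\,\cdot),\quad rF(x_0+r\,\cdot),\quad\frac{\Phi(r\,\cdot)-x_0}{r},
\]
keeping their names for the rest of this step. The family $(2^jt_{j+k,i})_{k,i}$ is again a shift system, and with respect to it the new $\delta_k$ equal the old $\delta_{j+k}$. On $H_1$ we now have $|\nabla\Phi-I|+|\tilde g-\tilde g(0)|\leq C\omega(2r)$. Also $\|\tilde F\|_{L^2(H_1)}\leq Cr^{1-d/p}$, and $\|\tilde u\|_{W^{1,p_0}(W)}\leq CZ(r)$ by \eqref{f:mey}.

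The set $U=\Phi(W)\subset B_1$ satisfies the hypothesis of Theorem \ref{thm:flux} with $L=L(d)$. We apply that theorem to $u$, in the unflattened coordinates, and obtain $\bar A$ and $\bar f$. Put
\[
\mathcal R=\tilde J-\bar A\nabla\tilde u-\bar f+\tilde g(0)\otimes\nu .
\]
Then $\tilde u$ solves $(\bar A,\ \bar f-\tilde g(0)\otimes\nu+\mathcal R,\ \tilde F)$ in $H_1$, and
\[
\big|\mathcal R-(J-\bar A\nabla u-\bar f\,)\circ\Phi\big|\leq C\omega(2r)\big(1+|\nabla\tilde u|\big).
\]
Using \eqref{pri:flux} with the test function $w\circ\Phi^{-1}$, we conclude that
\[
\Big|\int_W\mathcal R\cdot w\Big|\leq C\beta_jZ(r)\|w\|_{C^{0,1/2}(W)} .
\]
Lemma \ref{lem:const} now gives \eqref{f:step}, once $\theta$ is fixed so that $C\theta\leq1/2$ in that lemma.

\emph{Step 3: iteration.} By the equivalence of norms on affine maps and the minimality of $\ell_{\theta r}$,
\[
|\nabla\ell_{\theta r}-\nabla\ell_r|\leq\frac{C}{\theta r}\fint_{H_{\theta r}}|\ell_{\theta r}-\ell_r|
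\leq\frac{2C}{\theta r}\fint_{H_{\theta r}}|\tilde u-\ell_r|\leq C_1E(r),
\]
where we may take $C_1\geq1$. Let $Y(r)=1+|\nabla\ell_r|+2C_1E(r)\geq Z(r)$. The last inequality and \eqref{f:step} yield
\[
Y(\theta r)\leq(1+C\beta_j)Y(r)\qquad\text{for }r=2^{-j}\leq R .
\]
Since $\sum_{j\geq0}\beta_j\leq C(1+[A]_\bt)$, we obtain $Y(\theta^nR)\leq Ce^{C[A]_\bt}Y(R)$ for all $n\geq0$. By Poincar\'e's inequality, $Y(R)\leq C\{1+(\fint_{H_R}|\nabla\tilde u|^2)^{1/2}\}$. In view of \eqref{f:mey}, this proves \eqref{pri:iter} for $r=\theta^nR/2$. Every other $r\leq R$ is at most, and comparable to, one of these radii or $R$ itself.
\end{proof}

\begin{thm}\label{thm:principal}
Every solution of \eqref{pde:main} satisfies
\[
\|\nabla u\|_{L^\infty(\Omega)}\leq Ce^{C[A]_\bt}\big\{\|\nabla u\|_{L^2(\Omega)}+K\big\},
\]
where $C$ depends only on $\mu,p,d,m,\omega$ and $r_0$.
\end{thm}

\begin{proof}
Let $x\in\Omega$ be a Lebesgue point of $|\nabla u|^2$, and let $d_x=\dist(x,\partial\Omega)$. If $d_x\geq r_0/4$, apply Lemma \ref{lem:iter} at $x$ with $R=r_0/4$, and let $r\to0$.

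Otherwise, do the same with the dyadic $R\in(d_x/2,d_x]$. It remains to bound the average of $|\nabla u|^2$ over $B(x,R)$. If $x_0$ is a boundary point nearest to $x$, then \eqref{f:incl} gives $B(x,R)\subset\Phi(H_{4d_x})$, and these sets have comparable volumes. We conclude by Lemma \ref{lem:iter} at $x_0$, with radii $4d_x$ and $r_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:1}}]
In case (i), we replace $u$, $f$ and $F$ by
\[
u-g,\qquad f+A\nabla g+Vg,\qquad F-B\nabla g-(c+\lambda)g .
\]
By \eqref{f:alg} this reduces the proof to $g=0$. In both cases let $K$ be as above.

Since $p>d$, the embedding $H^1(\Omega)\subset L^{2p/(p-2)}(\Omega)$ is compact. Hence the bilinear form $\mathrm B$ of $\mathcal L$ satisfies
\[
\mathrm B[v,v]\geq\frac\mu2\|\nabla v\|_{L^2(\Omega)}^2+(\lambda-\lambda_0+1)\|v\|_{L^2(\Omega)}^2\qquad\text{for }v\in H^1(\Omega),
\]
with a suitable $\lambda_0=\lambda_0(\mu,\kappa,p,d,m,\Omega)$. It follows that
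\begin{equation}\label{f:H1}
\|u\|_{H^1(\Omega)}\leq C\big\{K+\|u\|_{L^2(\Omega)}\big\}.
\end{equation}
For $\lambda\geq\lambda_0$, the Lax--Milgram theorem gives unique solvability and $\|u\|_{H^1(\Omega)}\leq CK$.

We next check, only qualitatively, that $u\in W^{1,s}(\Omega)$ for all $s<\infty$. We use the standard $L^s$ theory for continuous coefficients on $C^1$ domains (see, for example, \cite{DK1,DK2}): for $2\leq s<\infty$, an $H^1$ solution of the homogeneous Dirichlet problem, or of the conormal problem, for $-\dv(A\nabla)$ lies in $W^{1,s}$ if its right-hand side is a bounded functional on $W_0^{1,s'}$, or on $W^{1,s'}$, respectively. Suppose that $u\in W^{1,s}$ with $s\geq2$. By the H\"older and Sobolev inequalities, the lower order terms and the data define such a functional for every finite exponent $s_1>s$ with $1/s_1\geq1/s-(1/d-1/p)$. Thus $u\in W^{1,s_1}$, and finitely many steps reach any finite exponent.

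Fix $p_1\in(d,p)$ and $s\in(2d,\infty)$ with $1/p+1/s\leq1/p_1$. By Morrey's inequality, $u$ has an extension $u^\sharp$ with $\|u^\sharp\|_{C^{0,1/2}(\R^d)}\leq C\|u\|_{W^{1,s}(\Omega)}$. By \eqref{f:alg}, \eqref{a:2} and \eqref{a:3},
\[
\|Vu^\sharp\|_\bt+\|B\nabla u+(c+\lambda)u\|_{L^{p_1}(\Omega)}\leq C\|u\|_{W^{1,s}(\Omega)} .
\]
Now $u$ solves \eqref{pde:main} with $f+Vu^\sharp$ and $F-B\nabla u-(c+\lambda)u$ in place of $f$ and $F$. Theorem \ref{thm:principal}, with the exponent $p_1$, shows that $\nabla u$ is bounded and
\[
\|\nabla u\|_{L^\infty(\Omega)}\leq C\big\{K+\|u\|_{W^{1,s}(\Omega)}\big\}
\leq C\big\{K+\|u\|_{L^2(\Omega)}+\|\nabla u\|_{L^\infty(\Omega)}^{1-2/s}\|\nabla u\|_{L^2(\Omega)}^{2/s}\big\}.
\]
Young's inequality and \eqref{f:H1} give \eqref{pri:1}. The constants of the $L^s$ theory, which depend on the modulus of continuity of $A$, do not enter this estimate.
\end{proof}

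\section{Entropy estimates \& a counterexample}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:2}}]
Fix $i$, and let $D(t)=\|a(\cdot+te_i)-a\|_\infty$. This function is lower semicontinuous, so we may choose $t_{k,i}$ to minimize it on $[2^{-k},2^{1-k}]$. For $s>0$, let $\mathcal K$ be a finite set of indices $k\geq1$, all of the same parity, with $D(t_{k,i})>s$. For $I\subset\mathcal K$ put
\[
x_I=\frac32\sum_{k\in I}2^{-k}\in[0,1].
\]
Suppose that $I\neq I'$, and let $k$ be the least element of their symmetric difference. Then $|x_I-x_{I'}|$ differs from $\frac322^{-k}$ by at most $\frac32\sum_{l\geq1}2^{-k-2l}=2^{-k-1}$. It therefore lies in $[2^{-k},2^{1-k}]$, and
\[
\|a(\cdot+x_Ie_i)-a(\cdot+x_{I'}e_i)\|_\infty=D(|x_I-x_{I'}|)\geq D(t_{k,i})>s .
\]
No ball of radius $s/2$ contains two of these $2^{\#\mathcal K}$ translates, so $\#\mathcal K\leq\log_2\mathcal N(a,s/2)$. Counting both parities, we get
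\[
\sum_{k\geq1}D(t_{k,i})=\int_0^\infty\#\{k:D(t_{k,i})>s\}\,ds\leq2\int_0^\infty\log_2\mathcal N(a,s/2)\,ds=4\mathcal E(a).
\]
It remains to sum over $i$.
\end{proof}

\begin{lemma}\label{lem:cover}
If $\mathcal N(a,\eta_j)\leq2^{Lj}$ for all $j\geq1$, then $\mathcal E(a)\leq L\big\{\|a\|_\infty+\sum_{j\geq1}\eta_j\big\}$.
\end{lemma}

\begin{proof}
The hypothesis also holds for $j=0$ with $\eta_0=\|a\|_\infty$. Using the least $j$ with $\eta_j\leq s$, we see that $\log_2\mathcal N(a,s)\leq L\,\#\{j\geq0:\eta_j>s\}$. Integrate in $s$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:3}}]
We may assume that the right-hand sides are finite. In each case we apply Lemma \ref{lem:cover}.

(i) Each translate of $a_0$ is within $\rho_{a_0}(2^j)$ of a translate by some $z\in[-2^j,2^j]^d$. Divide this cube into $2^{2dj}$ cubes of side $2^{1-j}$, and replace $z$ by the center of its cube. Dilation does not change $L^\infty$ distances, so we may take $L=2d$ and $\eta_j=\rho_{a_0}(2^j)+\omega_{a_0}(2^{-j})$. By monotonicity, $\sum\eta_j$ is controlled by the two integrals.

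(ii) The translate $a(\cdot+h)$ is determined by the point $(h,Mh\bmod\Z^N)\in[0,1]^{d+N}$. Dividing this cube into cubes of side $2^{-j}$, we may take $L=d+N$ and $\eta_j=\omega_{a_0}(2^{-j})$.

(iii) Let $\varpi_n=(n+1)\log_2(n+2)$, and for $j\geq1$ let $n_j$ be the largest $n\geq0$ with $\varpi_n\leq j$. Since $j<\varpi_{n_j+1}\leq(n_j+2)^2$, we have
\begin{equation}\label{f:nj}
(n_j+1)\log_2(j+1)\leq2\varpi_{n_j}\leq2j .
\end{equation}
Discard the terms with $n>n_j$. The translate by $h$ of the remaining sum is determined by the point
\[
(h,\ h/\ve_1\bmod\Z^d,\ \dots,\ h/\ve_{n_j}\bmod\Z^d)\in[0,1]^{d(n_j+1)} .
\]
Divide each edge of this cube into $\lceil j^{3/\tau}\rceil$ equal parts. By \eqref{f:nj} there are at most $2^{Lj}$ small cubes, with $L=L(d,\tau)$. Thus we may take
\[
\eta_j=Cj^{-3}\sum_{n\leq n_j}(n+1)\gamma_n+\sum_{n>n_j}\gamma_n .
\]
Since $n>n_j$ if and only if $j<\varpi_n$, we obtain $\sum_j\eta_j\leq C\sum_n\varpi_n\gamma_n$.

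The last assertion follows from Theorems \ref{thm:1} and \ref{thm:2}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:4}}]
\emph{Step 1: the coefficients.} For $n\geq1$ let
\[
S_n(t)=\sum_{k=1}^{2^n}\frac1k\sin(2\pi k2^{-n}t),\qquad\gamma_n=\rho_0(2^n)-\rho_0(2^{n+1})\geq0 .
\]
The function $S_n$ has period $2^n$. It is bounded uniformly in $n$, being a rescaled partial sum of the sawtooth series, and $|S_n^{(l)}|\leq(2\pi)^l$ for $l\geq1$. The hypotheses on $\rho_0$ give
\begin{equation}\label{f:div}
\sum_{k>n}\gamma_k=\rho_0(2^{n+1}),\qquad\sum_{n\geq1}n\gamma_n=\sum_{n\geq1}\rho_0(2^n)=\infty .
\end{equation}
For a small constant $c_0>0$, define
\[
b(y_1,y_2)=c_0\sum_{n\geq1}\gamma_nS_n(y_1)S_n(y_2),\qquad A(y)=I+b(y_1,y_2)(e_2\otimes e_3+e_3\otimes e_2).
\]
Then $A$ is a uniform limit of periodic functions, and all its derivatives are bounded.

Let $2^n\leq R<2^{n+1}$ with $n\geq0$. Given $y$, choose $z=(z_1,z_2,0,\dots,0)$ with $z_i-y_i\in2^n\Z$ and $|z_i|\leq2^{n-1}$ for $i=1,2$. Then $|z|\leq R$, and the first $n$ terms of $b$ have the same translates by $y$ and by $z$. Thus $\rho_A(R)\leq Cc_0\rho_0(2^{n+1})\leq Cc_0\rho_0(R)$. We fix $c_0$ so that $\rho_A\leq\rho_0$ and $|b|\leq1/2$.

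\emph{Step 2: local solutions with large gradient.} Let $A_\ve=A(\cdot/\ve)$, $b_\ve=b(\cdot/\ve)$ and $L_\ve=-\dv(A_\ve\nabla)$. Let $D$ be the unit disc in $\R^2$ and $\Gamma=-\frac1{2\pi}\log|\cdot|$. Put
\[
w_\ve=\partial_2\Gamma*(\mathbf 1_Db_\ve),\qquad v_\ve(x)=x_3+w_\ve(x_1,x_2).
\]
Neither $b_\ve$ nor $w_\ve$ depends on $x_3$, so $L_\ve v_\ve=-\Delta w_\ve-\partial_2b_\ve=0$ in $B_1$. The functions $w_\ve$ are uniformly bounded on $D$, and $\|\nabla w_\ve\|_{L^2(\R^2)}\leq\|b_\ve\|_{L^2(D)}$. Hence $v_\ve$ is smooth in $B_1$ and $\|v_\ve\|_{H^1(B_1)}\leq C$. We claim that
\begin{equation}\label{f:blow}
\partial_1v_\ve(0)\to+\infty\qquad\text{as }\ve\to0 .
\end{equation}
Since $|\mathbf 1_D(y)-e^{-|y|^2}|\,|y|^{-2}$ is integrable on $\R^2$,
\[
\partial_1v_\ve(0)=\frac1\pi\int_D\frac{y_1y_2}{|y|^4}b_\ve(y)\,dy=\frac1\pi\int_{\R^2}\frac{y_1y_2}{|y|^4}e^{-|y|^2}b_\ve(y)\,dy+O(1).
\]
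As $|S_n(t)|\leq2\pi|t|$, these integrals converge absolutely and the series for $b$ can be integrated term by term. We use the identities
\[
|y|^{-4}e^{-|y|^2}=\int_1^\infty(s-1)e^{-s|y|^2}ds,\qquad
\int_\R te^{-st^2}\sin(\alpha t)\,dt=\frac{\alpha\sqrt\pi}{2s^{3/2}}e^{-\alpha^2/(4s)} .
\]
For $\alpha,\beta>0$ and $T=(\alpha^2+\beta^2)/4$, they give
\begin{align*}
\frac1\pi\int_{\R^2}\frac{y_1y_2}{|y|^4}e^{-|y|^2}\sin(\alpha y_1)\sin(\beta y_2)\,dy
&=\frac{\alpha\beta}{4}\int_1^\infty\frac{s-1}{s^3}e^{-T/s}ds\\
&=\frac{\alpha\beta}{\alpha^2+\beta^2}\int_0^T\Big(1-\frac tT\Big)e^{-t}dt .
\end{align*}
The last integral is nonnegative and increases to $1$ as $T\to\infty$. Take $(\alpha,\beta)=2\pi2^{-n}\ve^{-1}(k,l)$. By monotone convergence and \eqref{f:div},
\[
\lim_{\ve\to0}\frac1\pi\int_{\R^2}\frac{y_1y_2}{|y|^4}e^{-|y|^2}b_\ve(y)\,dy
=c_0\sum_{n\geq1}\gamma_n\sum_{k,l=1}^{2^n}\frac1{k^2+l^2}
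\geq\frac{c_0\log2}{2}\sum_{n\geq1}n\gamma_n=\infty .
\]
This proves \eqref{f:blow}.

\emph{Step 3: the Dirichlet problem.} Suppose that, along some sequence $\ve\to0$, we have $|\partial_1u_{\ve,F}(0)|\leq C\|F\|_{L^p(\Omega)}$ for all $F$. Then $\partial_1u_{\ve,F}(0)=\int_\Omega G_\ve F$ with $\|G_\ve\|_{L^{p'}(\Omega)}\leq C$. In particular,
\[
\partial_1\varphi(0)=\int_\Omega G_\ve L_\ve\varphi\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\]
So $L_\ve G_\ve=0$ in $\Omega\setminus\{0\}$ in the sense of distributions. Since $A$ is smooth, so is $G_\ve$ there. By Lemma \ref{lem:meyers}, $G_\ve$ is bounded in $H^1_{\rm loc}(\Omega\setminus\{0\})$, uniformly along the sequence. Take $\varphi=\eta v_\ve$, where $\eta\in C_c^\infty(\Omega\cap B_1)$ equals $1$ near $0$. Then
\[
\partial_1v_\ve(0)=\int_\Omega\big(v_\ve A_\ve\nabla\eta\cdot\nabla G_\ve-G_\ve A_\ve\nabla v_\ve\cdot\nabla\eta\big)
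\]
remains bounded, which contradicts \eqref{f:blow}.
\end{proof}

\begin{remark}
The same example shows that for $d\geq3$ the sum $\sum_k\delta_k(A)$ in \eqref{a:2} cannot be replaced by $\sum_k\delta_k(A)^s$ for any $s>1$. Take $\rho_0(R)=1/\log(2R)$, $\ve=2^{-n}$ and $t_{k,i}=2^{-k}$. Then $\delta_k(A_\ve)\leq C/(n-k+1)$ for $k\leq n$, and $\delta_k(A_\ve)\leq C2^{n-k}$ for $k>n$. Thus $\sum_k\delta_k(A_\ve)^s$ is bounded uniformly in $n$, while the Lipschitz estimate is not uniform.
\end{remark}

\end{document}
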